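\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{sprp}[subsubsection]{Proposition}
\newtheorem{slma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\cA{\mathcal{A}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\JJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\ZZ{\mathbb{Z}}
\def\WW{\mathrm{W}}
\def\MM{\mathrm{M}}
\def\Ch{\mathrm{Ch}}
\def\Ho{\mathrm{Ho}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Sg{\Sigma}
\def\eps{\epsilon}
\def\al{\alpha}
\def\ito{\rightarrowtail}
\def\lra{\longrightarrow}
\def\pp{\mathbin{\Box}}

\begin{document}
\title[Boardman-Vogt resolutions of arbitrary operads]{Boardman-Vogt resolutions of arbitrary operads in arbitrary monoidal model categories}
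\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every operad in every symmetric monoidal model category has a cofibrant resolution of Boardman-Vogt type, and so has every algebra over a $\Sg$-cofibrant coloured operad. The theorem of Berger and Moerdijk on the $\WW$-construction holds without any of their three hypotheses on the model category. In contrast, an operad which is not $\Sg$-cofibrant may admit no factorisation of its counit into a cofibration and a weak equivalence, and a prop may have no cofibrant resolution.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Theorem 5.1]{BM2}, Berger and Moerdijk prove that the $\WW$-construction of Boardman and Vogt \cite{BV} factors the counit $\FF_*(P)\to P$ of an operad $P$ as a cofibration followed by a weak equivalence, so that $\WW(H,P)$ is a cofibrant resolution of $P$. Their theorem makes three assumptions on the monoidal model category $\EE$: it is cofibrantly generated, its unit is cofibrant, and it contains an interval $H$. It makes two on the operad: $P$ is well-pointed and $\Sg$-cofibrant.

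In this article we determine which of the two conclusions survives when all five assumptions are dropped. The assumptions on $\EE$ are superfluous: an interval always exists, and the theorem holds for the same operad $\WW(H,P)$ (Theorem \ref{classical}). Without the assumptions on $P$, the operad $\WW(H,P)$ need be neither cofibrant nor weakly equivalent to $P$. We therefore use a second construction, which assigns lengths to brackets instead of edges. It gives a natural map $\MM(H,P)\to P$ which is a weak equivalence for \emph{every} operad, and whose source is cofibrant as soon as the objects $P(n)$ are cofibrant in $\EE$. Taking the labels from cofibrant models of the $P(n)$ removes this last condition. The outcome is our main result (Theorem \ref{main} and Corollary \ref{operads}): \emph{every operad in every monoidal model category has a cofibrant resolution.} More generally, any map out of a $\Sg$-cofibrant operad factors as a cofibration followed by a weak equivalence, and any algebra over a $\Sg$-cofibrant coloured operad has a cofibrant resolution.

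The factorisation of the counit does not survive, whatever construction is used. We exhibit a category $\EE$ satisfying all three assumptions, and in it a well-pointed operad with cofibrant components, whose counit is not the composite of a cofibration and a weak equivalence. The same category contains a commutative monoid and a prop without cofibrant resolution (Theorem \ref{negative}). So neither of the two occurrences of ``$\Sg$-cofibrant'' at the end of the preceding paragraph can be deleted.

For cofibrantly generated $\EE$, the mere existence of cofibrant resolutions follows from the small object argument, see Spitzweck \cite{Sp} and Fresse \cite{F}. Vogt \cite{V} treats topological operads with respect to genuine homotopy equivalences, and Muro \cite{Mu} shows how a suitable cofibrantly generated model structure can be changed so that its unit becomes cofibrant. For non-unital chain operads, Dehling and Vallette \cite{DV} construct an explicit resolution without $\Sg$-cofibrancy, and identify it with the older device of tensoring with the Barratt-Eccles operad before applying the cobar-bar construction. The $\WW$-construction has been extended to coloured operads in \cite{BM3}, and to structures governed by connected graphs by Yau and Johnson \cite{YJ}; see also Kaufmann and Ward \cite{KW}. Our arguments require no smallness, no simplicial or linear enrichment, and no diagonal on the interval. They do not produce a model structure on operads, and our resolution maps need not be fibrations.

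The $\MM$-construction is modelled on the rectification of algebras in \cite[Chapter IV]{BV}, applied here to the coloured operad whose algebras are operads. It freely adjoins a contracting homotopy, in the manner of Kelly's free constructions \cite{K}. Barthel and Riehl \cite{BR} use such constructions to obtain factorisations in topological categories, and Bourke and Garner \cite{BG} characterise the bar resolution for a dg-monad by a universal property of the same kind.\vspace{2ex}

The sections are arranged in the following way.\vspace{1ex}

Section 1 explains the $\MM$-construction in terms of elements.\vspace{1ex}

Section 2 constructs an interval in any monoidal model category, and proves the equivariant lemmas we need without using generating cofibrations.\vspace{1ex}

Section 3 applies these to the $\WW$-construction.\vspace{1ex}

Section 4 gives conditions under which attaching cells to an algebra is a cofibration of the underlying objects.\vspace{1ex}

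Sections 5 and 6 define the $\MM$-construction and prove the main theorem.\vspace{1ex}

Section 7 discusses functoriality, and Section 8 some special cases.\vspace{1ex}

Section 9 contains the counterexamples.

\section{Informal description of the $\MM$-construction}

Think of $H$ as the real unit interval, and let $B$ be an algebra over a coloured operad $\OO$. The algebra $\MM(H,B)$ and its augmentation $\gamma:\MM(H,B)\to B$ are described recursively. There is a generator $s(b)$ for each $b\in B$, with $\gamma s(b)=b$. For each element $y$ already constructed and each $t\in H$ there is a further generator $[y]_t$, a \emph{bracket of length $t$}, with $\gamma[y]_t=\gamma(y)$. The only relations are
$$[y]_0=y,\qquad [y]_1=s\gamma(y).$$
Thus a bracket of length $0$ is erased, and a bracket of length $1$ is replaced by the value of its contents. The rule $(t,y)\mapsto[y]_t$ deforms $\MM(H,B)$ onto $B$. It uses $t$ only once, which is why $H$ needs no diagonal.

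Now regard an operad $P$ as a sequence of objects $P(n)$, with the unit and the permutations counted among the operations. An element of $\MM(H,P)(n)$ is then a planar tree with $n$ numbered inputs, each vertex of which carries either an element of $P$ or a bracket containing another such tree. In $\WW(H,P)$, the element $s(p)\sigma$ would be identified with $s(p\sigma)$, and the unit tree $|$ with $s(1)$. Here they are joined by the paths $[s(p)\sigma]_t$ and $[\,|\,]_t$. The symmetries and the unit are therefore resolved together with the composition. The proofs below do not rely on this description.

\section{Monoidal model categories}

\subsection{Conventions}\label{conventions}
A \emph{monoidal model category} $\EE$ is a complete and cocomplete closed symmetric monoidal category, with unit $I$, equipped with a model structure which satisfies the two axioms of \cite[Chapter 4]{Hov}. The \emph{pushout-product axiom} asks that the pushout-product $f\pp g$ of two cofibrations be a cofibration, trivial if $f$ or $g$ is. The \emph{unit axiom} asks for a cofibrant resolution $\tilde I\to I$ such that $\tilde I\otimes Z\to Z$ is a weak equivalence for all cofibrant $Z$. Nothing else is assumed, not even that factorisations are functorial. Recall that a map is a weak equivalence if and only if it is invertible in $\Ho(\EE)$.

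We write $\emptyset$ for the initial object, and $I[S]$ for a coproduct of copies of $I$ indexed by a set $S$. For $i:A\to B$ and $p:X\to Y$, let $\langle i,p\rangle$ be the map $X^B\to X^A\times_{Y^A}Y^B$. Then $f\pp i$ lifts against $p$ if and only if $f$ lifts against $\langle i,p\rangle$.

As in \cite[2.4]{BM2}, a map of operads, or of algebras over a coloured operad, is a \emph{weak equivalence} or a \emph{trivial fibration} if all its components are. It is a \emph{cofibration} if it has the left lifting property with respect to the trivial fibrations. It is an \emph{underlying cofibration} if all its components are cofibrations in $\EE$. A \emph{cofibrant resolution} is a weak equivalence with cofibrant source.

\subsection{Intervals}
An \emph{interval} \cite[Definition 4.1]{BM2} is a factorisation
$$I\sqcup I\overset{\iota=(0,1)}{\lra}H\overset{\eps}{\lra}I$$
of the codiagonal into a cofibration and a weak equivalence, with an associative product $\vee$ on $H$ for which $0$ is neutral, $1$ is absorbing and $\eps$ is multiplicative. This definition makes sense whether or not $I$ is cofibrant.

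\begin{slma}\label{homotopy}
Let $0,1:I\to J$ be sections of a weak equivalence $J\to I$. For any objects $Y,Y'$ and any map $h:J\otimes Y\to Y'$, the two restrictions $h_0,h_1:Y\to Y'$ are equal in $\Ho(\EE)$.
\end{slma}

\begin{proof}
After precomposing with a cofibrant resolution $Z\to Y$, it suffices to show that the two maps $Z\to J\otimes Z$ are equal in $\Ho(\EE)$. Choose a trivial cofibration $J\to J'$ with $J'$ fibrant. The two composites $\tilde I\to I\to J\to J'$ are equal in $\Ho(\EE)$, hence left homotopic. Since $-\otimes Z$ is a left Quillen functor, the two composites
$$\tilde I\otimes Z\to Z\rightrightarrows J\otimes Z\to J'\otimes Z$$
are left homotopic as well. The first and the last map are weak equivalences.
\end{proof}

\begin{sprp}\label{interval}
Every monoidal model category has an interval.
\end{sprp}

\begin{proof}
We use a variant of the James construction. Factor the codiagonal into a cofibration $\iota_J=(0,1):I\sqcup I\to J$ and a weak equivalence $\eps_J:J\to I$. Let $H$ be the quotient of $I\sqcup\coprod_{k\geq0}J^{\otimes k}$ by the following relations. Each face $J^{\otimes(k-1)}\to J^{\otimes k}$ which inserts $0$ is identified with the summand $J^{\otimes(k-1)}$. Each face which inserts $1$ is collapsed by $\eps_J^{\otimes(k-1)}$ onto the extra summand $I$. Concatenation of words respects these relations. It makes $H$ a monoid, augmented by the maps $\eps_J^{\otimes k}$, with the empty word as neutral element $0$ and the extra summand as absorbing element $1$.

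Let $H_k$ be defined in the same way from the words of length at most $k$. Then $H_0=I\sqcup I$ and $H=\varinjlim H_k$. The maps to $H_{k-1}$ prescribed on the $2k$ faces of $J^{\otimes k}$ agree on the faces of codimension two, so $H_{k-1}\to H_k$ is a pushout of the cofibration $\iota_J^{\pp k}$. Hence $I\sqcup I\to H$ is a cofibration.

The product $J\otimes H\to H$ restricts to the identity at $0$ and to $1\circ\eps$ at $1$. By Lemma \ref{homotopy}, the maps $1$ and $\eps$ are mutually inverse in $\Ho(\EE)$.
\end{proof}

If $I$ is not cofibrant, then $0:I\to H$ need not be a cofibration. In pushout-products it still behaves like a trivial one.

\begin{slma}\label{end}
For any interval $H$ and any cofibration $i$, the pushout-product of $0:I\to H$ and $i$ is a trivial cofibration.
\end{slma}

\begin{proof}
The map $0$ is a pushout of $\emptyset\to I$ followed by $\iota$. So $0\pp i$ is a cofibration, trivial if $i$ is. It follows that $\langle0,p\rangle$ is a fibration whenever $p$ is.

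For any object $X$, the product of $H$ induces a map $H\otimes X^H\to X^H$ which restricts to the identity at $0$ and to $X^\eps\circ ev_1$ at $1$. By Lemma \ref{homotopy}, $X^\eps:X\to X^H$ is a weak equivalence, and hence so is its retraction $ev_0$. For fibrant $X$, the map $ev_0:X^H\to X$ is thus a trivial fibration.

Let $p:X\to Y$ be a fibration between fibrant objects. In $X^H\to X\times_YY^H\to X$, the second map and the composite are trivial fibrations, so the fibration $\langle0,p\rangle$ is trivial. Therefore $0\pp i$ lifts against all fibrations between fibrant objects. In any model category, a cofibration with this property is trivial \cite[Lemma 7.14]{JT}.
\end{proof}

\subsection{Equivariant cofibrations}
Let $\Gamma$ be a finite group, and $\EE^\Gamma$ the category of objects with a $\Gamma$-action. We do not use a model structure on $\EE^\Gamma$. A map $f$ in $\EE^\Gamma$ is a \emph{$\Gamma$-cofibration} (resp. \emph{trivial $\Gamma$-cofibration}) if it lifts equivariantly against all maps of $\EE^\Gamma$ which are trivial fibrations (resp. fibrations) in $\EE$.

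We call $f$ a \emph{$\Gamma$-semicofibration} if the map of coinvariants $(f\pp i)_\Gamma$ is a cofibration for every map $i$ of $\EE^\Gamma$ which is a cofibration in $\EE$. An object $Z$ is \emph{$\Gamma$-semicofibrant} if $\emptyset\to Z$ is a $\Gamma$-semicofibration. We omit $\Gamma$ if it is trivial. The notion is an equivariant variant of the semicofibrant objects of Lewis and Mandell \cite{LM}. For $\Gamma$-cofibrations, part (c) below and its proof are those of \cite[Lemma 2.5.3]{BM2}.

\begin{slma}\label{equivariant}
{\rm(a)} Every $\Gamma$-cofibration is a $\Gamma$-semicofibration, and $I[S]$ is $\Gamma$-semicofibrant for every free $\Gamma$-set $S$.

{\rm(b)} Each of the three classes of maps just defined is stable under coproducts, pushouts, transfinite composition, restriction to subgroups, and induction along homomorphisms.

{\rm(c)} Let $\Gamma\to\Gamma_2$ be a homomorphism with kernel $\Gamma_1$. If $f$ is a $\Gamma_2$-cofibration and $g$ is a $\Gamma$-equivariant $\Gamma_1$-cofibration, then $f\pp g$ is a $\Gamma$-cofibration. The same holds for semicofibrations.
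\end{slma}

\begin{proof}
(a) The map $(f\pp i)_\Gamma$ lifts against a trivial fibration $p$ of $\EE$ if and only if $f$ lifts equivariantly against the trivial fibration $\langle i,p\rangle$. The map $(I[S]\otimes i)_\Gamma$ is a coproduct of copies of $i$.

(b) Stability under the colimits is clear. The right adjoints of restriction and induction are given on underlying objects by a finite product and by the identity. They preserve fibrations and trivial fibrations, which settles the first two classes. For semicofibrations use the isomorphisms
$$(\mathrm{Res}f\pp i)_{\Gamma'}\cong(f\pp\mathrm{Ind}\,i)_\Gamma,\qquad(\mathrm{Ind}f\pp i)_\Gamma\cong(f\pp\mathrm{Res}\,i)_{\Gamma'}$$
associated with $\Gamma'\to\Gamma$. When $\Gamma'$ is a subgroup, $\mathrm{Ind}\,i$ is a coproduct of copies of $i$.

(c) By (b), we may suppose $\Gamma\to\Gamma_2$ surjective. Let $p$ be a $\Gamma$-equivariant trivial fibration. A cofibration $i$ of $\EE$ lifts against the map of fixed points $\langle g,p\rangle^{\Gamma_1}$, because $g$ lifts $\Gamma_1$-equivariantly against $\langle i,p\rangle$. So $\langle g,p\rangle^{\Gamma_1}$ is a trivial fibration, and $f$ lifts $\Gamma_2$-equivariantly against it. This says that $f\pp g$ lifts $\Gamma$-equivariantly against $p$. For semicofibrations use $(f\pp g\pp i)_\Gamma\cong(f\pp(g\pp i)_{\Gamma_1})_{\Gamma_2}$.
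\end{proof}

Our trees are those of \cite[Section 3]{BM2}. The valence $|v|$ of a vertex is its number of incoming edges, and automorphisms need not preserve the planar structure.

\begin{slma}\label{tree}
Let $T$ be a tree with at least one vertex, and $\Gamma\subseteq\Aut(T)$. Suppose that each vertex $v$ carries a $\Sg_{|v|}$-cofibration $f_v$ which depends only on the $\Gamma$-orbit of $v$. Then the pushout-product of all the $f_v$ is a $\Gamma$-cofibration. The same holds for semicofibrations.
\end{slma}

\begin{proof}
If $T$ has one vertex, restrict to $\Gamma$. Otherwise, let $n$ be the valence of the root, and $T_1,\dots,T_m$ those branches above the root which contain a vertex. The kernel $\Gamma_1$ of $\Gamma\to\Sg_n$ embeds in the product of its images $\Gamma^{(j)}\subseteq\Aut(T_j)$. By induction, the pushout-product over the vertices of $T_j$ is a $\Gamma^{(j)}$-(semi)cofibration. By Lemma \ref{equivariant}(c), the pushout-product over all vertices except the root is a $\prod_j\Gamma^{(j)}$-(semi)cofibration, and hence a $\Gamma_1$-(semi)cofibration. Apply Lemma \ref{equivariant}(c) once more, to $\Gamma\to\Sg_n$.
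\end{proof}

\section{Cofibrancy of the $\WW$-construction}

Let $\underline I$ be the initial operad. An operad $P$ is \emph{well-pointed and $\Sg$-cofibrant} if each $\underline I(n)\to P(n)$ is a $\Sg_n$-cofibration. We write $\FF_*(P)$ for the free operad on the pointed collection underlying $P$.

\begin{thm}\label{classical}
Let $\EE$ be any monoidal model category. Then $\EE$ has an interval. For every interval $H$ and every well-pointed $\Sg$-cofibrant operad $P$, the map $\delta:\FF_*(P)\to\WW(H,P)$ is a cofibration, the map $\gamma:\WW(H,P)\to P$ is a weak equivalence, and $\WW(H,P)$ is cofibrant.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{interval}. For a tree $T$ with $n$ inputs and $k\geq1$ internal edges, let $p_T$ be the pushout-product of the maps $\underline I(|v|)\to P(|v|)$ over the vertices of $T$. Let $a_T$ and $b_T$ be the maps obtained from $0^{\pp k}\pp p_T$ and $\iota^{\pp k}\pp p_T$ by induction along $\Aut(T)\to\Sg_n$. We take two facts from \cite{BM2}, both of which concern only colimits and tensor products.
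\begin{enumerate}
\item The collection $\WW(H,P)$ is the colimit of a sequence $P=\WW_0\to\WW_1\to\cdots$, and $\gamma$ restricts to the identity on $\WW_0$. The map $\WW_{k-1}(n)\to\WW_k(n)$ is a pushout of a coproduct of maps $a_T$ \cite[Section 4]{BM2}.
\item The map $\delta$ lifts against a map of operads $\chi$ as soon as every $b_T$ lifts equivariantly against the corresponding component $\chi(n)$ \cite[proofs of Theorem 5.1 and Lemma 5.4]{BM2}.
\end{enumerate}

By Lemma \ref{tree}, $p_T$ is an $\Aut(T)$-cofibration. If $p$ is a fibration, then $\langle0^{\pp k},p\rangle$ is a trivial fibration by Lemma \ref{end}. So $0^{\pp k}\pp p_T$ is a trivial $\Aut(T)$-cofibration. By (1) and Lemma \ref{equivariant}(b), each $P(n)\to\WW(H,P)(n)$ is a trivial cofibration, and $\gamma$ is a weak equivalence.

If $p$ is a trivial fibration, so is $\langle\iota^{\pp k},p\rangle$. Hence $b_T$ is a $\Sg_n$-cofibration, and $\delta$ is a cofibration by (2). Finally, $\FF_*(P)$ is cofibrant by adjunction.
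\end{proof}

\begin{rmk}\label{failure}
The hypothesis on $P$ cannot be removed from this theorem. In the setting of \cite{BM2}, cofibrant operads are well-pointed and $\Sg$-cofibrant \cite{BM1,Sp}, and $P$ is a retract of $\WW(H,P)$ as a pointed collection. So the hypothesis is necessary there for $\WW(H,P)$ to be cofibrant.

Moreover, $\gamma$ may fail to be a weak equivalence. In $\Ch(\ZZ)$, let $H$ be the normalised chains on $\Delta^1$, and $\bar H$ the cokernel of $0:\ZZ\to H$. Let $P(n)=\ZZ$ for $n\leq2$ and $P(n)=0$ otherwise, with trivial actions and with all compositions not involving the unit equal to zero. The tree with one binary and two nullary vertices contributes a direct summand $(\bar H\otimes\bar H)_{\Sg_2}$ to $\WW(H,P)(0)$, and this has homology $\ZZ/2$ in degree $2$.
\end{rmk}

\section{Cell attachments and trees}

Let $\OO$ be a $C$-coloured operad in $\EE$, and $F$ the free $\OO$-algebra functor on $\EE^C$. The category of $\OO$-algebras is cocomplete, and its sequential colimits are computed in $\EE^C$. A \emph{cell attachment} is a pushout of $F(i)$ for a cofibration $i$ of $\EE^C$. Cell attachments and their countable composites are cofibrations of algebras.

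\begin{dfn}
An $\OO$-algebra $A$ is \emph{regular} if its components are semicofibrant and if, in every finite chain $A=A_0\to A_1\to\cdots\to A_m$ of cell attachments, all maps are underlying cofibrations.
\end{dfn}

All the algebras in such a chain are then regular.

For a tuple $d=(d_1,\dots,d_n)$ of colours, let $\Sg_d\subseteq\Sg_n$ be its stabiliser. We call $\OO$ \emph{$\Sg$-semicofibrant} if every $\OO(d;c)$ is $\Sg_d$-semicofibrant. By Lemma \ref{equivariant}, this holds if $\OO$ is $\Sg$-cofibrant, whether or not one takes this relative to the units. It also holds if $\OO$ comes from an operad in sets on which the groups $\Sg_d$ act freely.

The \emph{enveloping operad} $\OO_A$ of an algebra $A$ is the $C$-coloured operad whose algebras are the $\OO$-algebras under $A$. One has $\OO_A(\,;c)=A(c)$, and $\OO_A=\OO$ if $A$ is initial. We use the standard filtration by the number of new generators, which does not involve the model structure, see \cite[Section 5]{PS} and also \cite{WY}. It states that if $A\to A'$ is a pushout of $F(i)$, then $\OO_A(d;c)\to\OO_{A'}(d;c)$ is, in $\EE^{\Sg_d}$, a transfinite composite of pushouts of maps
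\begin{gather}\label{layer}
\OO_A(d,e;c)\otimes_{\Sg_e}i^{\pp e},\qquad i^{\pp e}=i_{e_1}\pp\cdots\pp i_{e_m},
\end{gather}
where $e=(e_1,\dots,e_m)$ is a non-empty tuple of colours.

\begin{prp}\label{regular}
If $\OO_A$ is $\Sg$-semicofibrant, then $A$ is regular. In particular, the initial algebra of a $\Sg$-semicofibrant coloured operad is regular.
\end{prp}

\begin{proof}
The components of $A$ are semicofibrant by assumption. It suffices to show that a cell attachment $A\to A'$ is an underlying cofibration, and that $\OO_{A'}$ is again $\Sg$-semicofibrant. Each $i^{\pp e}$ is a cofibration in $\EE$. So (\ref{layer}) is a cofibration when $d$ is empty, which gives the first claim.

For general $d$, let $j$ be a $\Sg_d$-equivariant map which is a cofibration in $\EE$. The $\Sg_d$-coinvariants of the pushout-product of (\ref{layer}) and $j$ are
$$\OO_A(d,e;c)\otimes_{\Sg_d\times\Sg_e}(j\pp i^{\pp e}).$$
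This is a cofibration, by restriction to the subgroup $\Sg_d\times\Sg_e$ of $\Sg_{(d,e)}$. So (\ref{layer}) is a $\Sg_d$-semicofibration, which gives the second claim.
\end{proof}

Let $\cS$ be the $\mathbb N$-coloured operad whose algebras are operads \cite[1.5.6]{BM3}. The object of $\EE^{\mathbb N}$ underlying an $\cS$-algebra $P$ is the sequence of the $P(n)$, without unit and without group actions.

\begin{prp}\label{regularoperad}
Every $\Sg$-semicofibrant operad $P$ is regular as an $\cS$-algebra. This applies in particular to the initial operad.
\end{prp}

\begin{proof}
For $k=(k_1,\dots,k_r)$, the object $\cS_P(k;n)$ parametrises the $n$-ary composites of operations of $P$ with $r$ free generators, of arities $k_1,\dots,k_r$, each used once. Such a composite is put into normal form by composing adjacent operations of $P$, and inserting a unit on every edge which does not touch one. This is the usual description of a coproduct with a free operad, cf. \cite[Section 5]{BM1}. The normal forms are indexed by trees with black and white vertices, in which every internal edge joins two different colours and every external edge meets a white vertex. Explicitly,
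$$\cS_P(k;n)=\coprod_{[T]}\Big(\bigotimes_{v\text{ white}}P(|v|)\otimes\bigotimes_{v\text{ black}}I[\Sg_{|v|}]\Big)\otimes_{\Aut(T)}I[\Sg_k\times\Sg_n].$$
Here $[T]$ runs through the isomorphism classes of such trees with $n$ inputs and with $r$ black vertices, of valences $k_1,\dots,k_r$. Automorphisms preserve the colours, and $\Aut(T)\to\Sg_k\times\Sg_n$ is given by the action on the black vertices and on the inputs. By Lemma \ref{tree}, the object in parentheses is $\Aut(T)$-semicofibrant. By Lemma \ref{equivariant}(b), $\cS_P(k;n)$ is $\Sg_k$-semicofibrant, and Proposition \ref{regular} applies.
\end{proof}

\section{The $\MM$-construction}

Fix an interval $H$; it acts on $\EE^C$ componentwise. We start from a map of $\OO$-algebras $\gamma_0:M_0\to B$ and maps $s:X\to M_0$ and $r_0:M_0\to X$ in $\EE^C$. Putting $q=\gamma_0s$, we require that $qr_0=\gamma_0$, and that one of the following holds:
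\begin{enumerate}
\item[(I)] $X=B$ and $q$ is the identity;
\item[(II)] $M_0$ is regular and $q$ is a trivial fibration.
\end{enumerate}
We construct algebra maps $j_k:M_k\to M_{k+1}$ and $\gamma_{k+1}:M_{k+1}\to B$, together with maps $r_{k+1}:M_{k+1}\to X$ and $h_k:H\otimes M_k\to M_{k+1}$ in $\EE^C$. Each of $\gamma_{k+1},r_{k+1},h_k$ will extend its predecessor, and
\begin{gather}\label{relations}
qr_{k+1}=\gamma_{k+1},\qquad(h_k)_0=j_k,\qquad(h_k)_1=sr_k,\qquad\gamma_{k+1}h_k=\eps\otimes\gamma_k.
\end{gather}
Here $s$ also denotes the composites $X\to M_0\to M_k$. To start, let $M_{-1}$ be the initial object of $\EE^C$, with the unique maps $j_{-1},\gamma_{-1},r_{-1},h_{-1}$.

Suppose that $M_k,\gamma_k,r_k$ and $h_{k-1}$ have been defined. Consider the pushout-product
$$\iota\pp j_{k-1}:L_k=(H\otimes M_{k-1})\cup_{M_{k-1}\sqcup M_{k-1}}(M_k\sqcup M_k)\lra H\otimes M_k.$$
By (\ref{relations}), the maps $h_{k-1}$ and $(id,sr_k)$ combine to a map $a_k:L_k\to M_k$. Define $M_{k+1}$ as the pushout of algebras
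\begin{gather}\label{step}
M_{k+1}=M_k\sqcup_{F(L_k)}F(H\otimes M_k),
\end{gather}
and let $j_k$ and $h_k$ be the two canonical maps into it. Since $\gamma_ksr_k=qr_k=\gamma_k$, the map $\gamma_ka_k$ is the restriction of $\eps\otimes\gamma_k$ to $L_k$. So $\gamma_k$ and $\eps\otimes\gamma_k$ define the algebra map $\gamma_{k+1}$. In case (I), we finish the step by putting $r_{k+1}=\gamma_{k+1}$.

Assume now that $M_0$ is regular. We claim that $j_k$ is a cell attachment and an underlying cofibration. Indeed, the components of $j_{k-1}$ are semicofibrations, by regularity if $k=0$ and by induction otherwise. Hence $\iota\pp j_{k-1}$ is a cofibration, $j_k$ is a cell attachment, and regularity applies. In case (II), we can therefore choose a diagonal filler $r_{k+1}$ with $r_{k+1}j_k=r_k$ and $qr_{k+1}=\gamma_{k+1}$.

This completes the induction. We put $M=\varinjlim M_k$ and $\gamma=\varinjlim\gamma_k:M\to B$.

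\begin{prp}\label{contraction}
The map $\gamma:M\to B$ is a weak equivalence. If $M_0$ is regular, then $M_0\to M$ is a cofibration and an underlying cofibration.
\end{prp}

\begin{proof}
The second assertion follows from the claim just proved. Since $M$ is also the colimit in $\EE^C$, and $H\otimes-$ preserves colimits, the $r_k$ and $h_k$ define maps $r:M\to X$ and $h:H\otimes M\to M$. The restrictions of $h$ to $0$ and $1$ are the identity and $sr$. By Lemma \ref{homotopy}, each component of $s$ has a right inverse in $\Ho(\EE)$. It has a left inverse because $\gamma s=q$ is a weak equivalence. So $s$ is a weak equivalence, and therefore so is $\gamma$.
\end{proof}

\begin{dfn}
For a map of $\OO$-algebras $A\to B$, we denote by $\MM(H,B)_A$ the algebra obtained in case (I) from $M_0=A\sqcup F(B)$, with the evident maps $s$ and $\gamma_0=r_0$. If $A$ is initial, we write $\MM(H,B)$.
\end{dfn}

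\section{Cofibrancy of the $\MM$-construction}

\begin{thm}\label{main}
Let $\EE$ be any monoidal model category, $\OO$ any coloured operad in $\EE$, and $A\to B$ a map of $\OO$-algebras.

{\rm(a)} For each interval $H$, the factorisation $A\to\MM(H,B)_A\to B$ is natural, and its second map is a weak equivalence.

{\rm(b)} If $A$ is regular and the components of $B$ are cofibrant in $\EE$, then its first map is a cofibration.

{\rm(c)} If $A$ is regular and $B$ is arbitrary, then $A\to B$ factors as a cofibration, which is also an underlying cofibration, followed by a weak equivalence.

In particular, if $\OO$ is $\Sg$-semicofibrant, then every $\OO$-algebra has a cofibrant resolution.
\end{thm}

\begin{proof}
Case (I) involves no choices, so (a) follows from Proposition \ref{contraction}. In (b), the map $A\to A\sqcup F(B)=M_0$ is a cell attachment. So $M_0$ is regular, and the same proposition applies.

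For (c), choose an interval by Proposition \ref{interval}. Factor $A\to B$ in $\EE^C$ into a cofibration $u:A\to X$ and a trivial fibration $q:X\to B$. Let $M_0=A\sqcup_{F(A)}F(X)$, with the canonical map $s:X\to M_0$ and with the algebra map $\gamma_0:M_0\to B$ under $A$ determined by $\gamma_0s=q$. Then $A\to M_0$ is a cell attachment. So it is an underlying cofibration, and $M_0$ is regular. Lifting $A\to M_0$ against $q$ gives a map $r_0:M_0\to X$ which extends $u$ and satisfies $qr_0=\gamma_0$. We are now in case (II), and $A\to M\to B$ is the required factorisation.

The last assertion follows from (c) and Proposition \ref{regular}.
\end{proof}

\begin{cor}\label{operads}
In every monoidal model category, every operad has a cofibrant resolution. Every map out of a $\Sg$-semicofibrant operad factors as a cofibration followed by a weak equivalence. The natural map $\MM(H,P)\to P$ is a weak equivalence for every operad $P$, and $\MM(H,P)$ is cofibrant if all $P(n)$ are cofibrant in $\EE$.
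\end{cor}

\begin{proof}
Take $\OO=\cS$ and use Proposition \ref{regularoperad}.
\end{proof}

\begin{rmk}
Each $P(n)$ is a retract of $\MM(H,P)(n)$. So in the setting of \cite{BM2}, the operad $\MM(H,P)$ is cofibrant if and only if all $P(n)$ are, cf. Remark \ref{failure}. The second assertion of the corollary should be compared with \cite[Theorem 7.1]{BM2}, where the map is a $\Sg$-cofibration between well-pointed $\Sg$-cofibrant operads. Here nothing is asked of the map or of its target.
\end{rmk}

\section{Functoriality of the resolutions}

The algebra $\MM(H,B)_A$ is built from tensor products and colimits alone. It is therefore natural in $H$, and is preserved by colimit-preserving strong symmetric monoidal functors. By Theorem \ref{main}(a), the functor $\MM(H,-)$ preserves all weak equivalences.

Define a \emph{contraction} of an algebra map $\gamma':Y\to B$ to be a pair of maps $s':B\to Y$ and $h':H\otimes Y\to Y$ in $\EE^C$ such that $\gamma's'=id$, $h'_0=id$, $h'_1=s'\gamma'$ and $\gamma'h'=\eps\otimes\gamma'$.

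\begin{prp}
Among the factorisations $A\to Y\to B$ of a map of algebras whose second map is equipped with a contraction, $\MM(H,B)_A$ is initial.
\end{prp}

\begin{proof}
A morphism $f$ to $(Y,s',h')$ is determined on $M_0=A\sqcup F(B)$ by $fs=s'$. Suppose that its restriction $f_k:M_k\to Y$ has been constructed, over $B$ and with $f_kh_{k-1}=h'(H\otimes f_{k-1})$. Then $h'(H\otimes f_k)$ restricts to $f_ka_k$ on $L_k$. By (\ref{step}), there is a unique extension $f_{k+1}$ with $f_{k+1}h_k=h'(H\otimes f_k)$. It lies over $B$ because $\gamma'h'=\eps\otimes\gamma'$.
\end{proof}

The proof of Theorem \ref{main}(c) chooses liftings. If $\EE$ has functorial factorisations, these choices can be avoided by letting $X$ vary with $k$.

\begin{prp}
If $\EE$ has functorial factorisations, then the factorisation of Theorem \ref{main}(c) can be chosen functorially in $A\to B$. In particular, the operads in $\EE$ then have functorial cofibrant resolutions.
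\end{prp}

\begin{proof}
Put $A_0=A$. Factor $A_k\to B$ functorially in $\EE^C$ into a cofibration $A_k\to X_k$ and a weak equivalence, and put $A_{k+1}=A_k\sqcup_{F(A_k)}F(X_k)$. The maps $A_k\to A_{k+1}$ are cell attachments and underlying cofibrations. It remains to show that $\varinjlim A_k\to B$ is a weak equivalence.

In the model category $A/\EE^C$, choose a sequence of cofibrations between cofibrant objects $A_0'\to X_0'\to A_1'\to X_1'\to\cdots$ with a termwise weak equivalence to $A_0\to X_0\to A_1\to X_1\to\cdots$. Both $(A_k')$ and $(A_k)$ are sequences of cofibrations between cofibrant objects of $A/\EE^C$. So $\varinjlim A_k'\to\varinjlim A_k$ is a weak equivalence, by Reedy's telescope lemma \cite[2.3]{BM2}. The cofibrations $X_k'\to X_{k+1}'$ are trivial, since every $X_k'\to B$ is a weak equivalence. Hence $X_0'\to\varinjlim X_k'=\varinjlim A_k'$ is a weak equivalence, and the result follows by 2-out-of-3.
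\end{proof}

\section{Particular instances}

\subsection{Operads}
Applied to the commutative operad, Corollary \ref{operads} gives a cofibrant $E_\infty$-operad in every monoidal model category. In chain complexes over any commutative ring, $\MM(H,P)$ is a natural cofibrant resolution of every operad with cofibrant components. Constants are allowed, and $P$ need not be augmented, cf. \cite{DV}. This includes the operad of Remark \ref{failure}.

\subsection{Polynomial monads}
A finitary polynomial monad is the same as a coloured operad in sets with free symmetric group actions; Batanin and Berger \cite{BB} give many examples. All their algebras have cofibrant resolutions, in every monoidal model category. This covers non-symmetric operads, coloured operads with fixed colours, and enriched categories with fixed objects.

\subsection{Categories in which all algebras are regular}
Suppose that all objects of $\EE$ are cofibrant, and that $Z\otimes_{\Sg_e}i^{\pp e}$ is a cofibration for every $\Sg_e$-object $Z$ and every cofibration $i$ of $\EE^C$. By (\ref{layer}), every algebra over every coloured operad is then regular. So $\MM$ factors \emph{every} map of algebras naturally into a cofibration and a weak equivalence. This includes maps of props and of commutative monoids.

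The supposition holds for simplicial sets, where passage to orbits preserves monomorphisms. It holds for chain complexes with the chain homotopy equivalences as weak equivalences, and thus for chain complexes over any field, because $i^{\pp e}$ is equivariantly split as a map of graded modules. It also holds for Str\o m's model structure on compactly generated spaces, because $i^{\pp e}$ is an equivariant NDR-pair \cite[Appendix]{May}.

\section{Counterexamples}

If $\EE$ is combinatorial, the small object argument factors every map of algebras over every coloured operad. Under the assumptions of \cite{BM2} alone, this is false.

\begin{thm}\label{negative}
There is a cofibrantly generated monoidal model category $\EE$, with cofibrant unit and with an interval, which contains:

{\rm(a)} a well-pointed operad $P$, with all $P(n)$ cofibrant, whose counit $\FF_*(P)\to P$ does not factor as a cofibration followed by a weak equivalence;

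{\rm(b)} a commutative monoid and a prop, both with cofibrant components, which have no cofibrant resolution.
\end{thm}

The category mixes discrete and compact groups. We shall see that a weak equivalence with the required lifting properties would have a source of arbitrarily large cardinality. Alternating a topological closure with a discontinuous operation is a known source of such growth; compare the example of Ad\'amek and Rosick\'y \cite{AR} in bitopological spaces. Here the growth is set off by $2$-torsion, so that it does not affect the cell complexes of $\EE$ itself.

\subsection{The model category}
Write $\ZZ_2$ for the $2$-adic integers. Let $\cA$ be the category of quadruples $X=(X^d,X^c,\al,\beta)$, where $X^d$ is an abelian group, $X^c$ is an abelian pro-$2$ group, and $\al,\beta:X^d\to X^c$ are homomorphisms. A morphism is a pair of homomorphisms, the second continuous, which commute with $\al$ and $\beta$. This category is additive, complete and cocomplete. Limits and colimits are formed separately in abelian groups and in abelian pro-$2$ groups. Put
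$$X^h=\{(y,b)\in X^d\times X^c:\al y=2b\},\qquad\theta:X^d\to X^h,\quad\theta(y)=(2y,\al y).$$
The functors $X^d$ and $X^h$ are represented respectively by
$$G_0=(\ZZ v,\ \ZZ_2\,\al v\oplus\ZZ_2\,\beta v)\quad\text{and}\quad G_1=(\ZZ w,\ \ZZ_2\,e\oplus\ZZ_2\,\beta w),\quad\text{where }\al w=2e.$$
The transformation $\theta$ corresponds to the map $\partial:G_1\to G_0$ with $\partial w=2v$ and $\partial e=\al v$.

Let $\DD$ be the category of unbounded chain complexes in $\cA$. It is enriched, tensored and cotensored over $\Ch(\ZZ)$. Let $G\in\DD$ be the complex $G_1\to G_0$, in degrees $1$ and $0$. For $X\in\DD$, there is a natural exact sequence
\begin{gather}\label{exact}
\cdots\to H_n\Hom(G,X)\to H_n(X^d)\overset{\theta}{\to}H_n(X^h)\to H_{n-1}\Hom(G,X)\to\cdots
\end{gather}
The complex $G^h$ is acyclic, as it has the basis $(w,e)$ and $\partial(w,e)=(2v,\al v)$.

\begin{slma}
The category $\DD$ has a cofibrantly generated model structure in which $f$ is a weak equivalence (resp. fibration) if and only if $\Hom(G,f)$ is a quasi-isomorphism (resp. surjective). Its generating (trivial) cofibrations are obtained from those of the projective structure on $\Ch(\ZZ)$ by tensoring with $G$.
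\end{slma}

\begin{proof}
By Kan's transfer theorem \cite[11.3.2]{Hir}, we have to check that both sets permit the small object argument, and that the relative cell complexes of the second set are weak equivalences. The maps of the second set have source zero. Their relative cell complexes have the form $X\to X\oplus Y$ with $Y$ contractible, so they are weak equivalences.

Let $Y$ be a coproduct in $\cA$ of copies of $G_0$ and $G_1$. Then $Y^c$ is the pro-$2$ completion of a free abelian group. Its Pontryagin dual is divisible, so $Y^c$ is torsion-free. Thus $Y^h$ is the group of those $y\in Y^d$ for which $\al y\in2Y^c$, that is, for which all copies of $v$ have even coefficient. It follows that $(-)^h$, like $(-)^d$, preserves these coproducts.

If differentials are disregarded, attaching cells of the first set amounts to adding such a coproduct as a direct summand in each degree. Hence $\Hom(G,-)$ preserves transfinite composites of relative cell complexes. This gives the required smallness.
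\end{proof}

We define $\EE=\Ch(\ZZ)\times\DD$, with the product model structure and the tensor product
$$(K,X)\otimes(K',X')=(K\otimes K',\ (K\otimes X')\oplus(K'\otimes X)).$$
This is closed symmetric monoidal: the internal hom from $(K,X)$ to $(K',X')$ is $(\Hom(K,K')\oplus\Hom(X,X'),\,X'^K)$. The pushout-product axiom can be checked on generators. There it follows from the axiom for $\Ch(\ZZ)$, since $i\pp(i'\otimes G)=(i\pp i')\otimes G$ and since two objects of $\DD$ have tensor product zero. The unit $(\ZZ,0)$ is cofibrant, and the normalised chains on $\Delta^1$ give an interval.

\subsection{A proper class of trivial fibrations}
Let $D$ be the acyclic complex $\ZZ\overset{2}{\to}\ZZ\to\ZZ/2$, in degrees $2,1,0$, and let $\tau$ be the generator of $D_0$. Let $R=\ZZ\oplus D$ be the commutative dg-ring with $D^2=0$.

Fix an infinite cardinal $\kappa$ and put $V=(\ZZ/2)^\kappa$, with the product topology. For $0<\xi<\kappa$, let $u_\xi\in V$ be the characteristic function of $\{\eta:\eta<\xi\}$. These elements are linearly independent. Extend them to a basis $\Lambda$ of the abstract vector space $V$, and choose a linear map $\phi:V\to V$ with $\phi(u_\xi)=u_{\xi+1}$. Choose a homomorphism $\tilde\phi:\ZZ[\Lambda]\to\ZZ_2^\kappa$ which reduces to $\phi$ modulo $2$; here $\ZZ[\Lambda]$ is the free abelian group on $\Lambda$.

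The complex $G^d$ is $\ZZ\overset{2}{\to}\ZZ$. So the $R$-module $L=R\otimes G^d$ has a surjective quasi-isomorphism $\pi:L\to\ZZ/2$ which vanishes on $D\otimes G^d$. We define an $R$-module $N$ in $\DD$ by
$$N^d=(L\otimes\ZZ[\Lambda])\oplus V[1],\qquad N^c=L\otimes\ZZ_2^\kappa,$$
where $D$ acts by zero on $V[1]$. The torsion of $N^c$ is the subcomplex
$$U=\tau\otimes G^d\otimes\ZZ_2^\kappa=V\oplus V[1].$$
It has zero differential, and $U\cap2N^c=0$. Let $\al:N^d\to U\subseteq N^c$ be given by $\pi\otimes id:L\otimes\ZZ[\Lambda]\to V$ and by the identity of $V[1]$. Let $\beta$ be $id\otimes\tilde\phi$ on the first summand and zero on the second. Both maps are $R$-linear.

The map $\al:N^d\to U$ is a surjective quasi-isomorphism, and
\begin{gather}\label{halves}
N^h=\ker(\al)\oplus U.
\end{gather}
So $\theta:N^d\to N^h$ is a quasi-isomorphism, and $\Hom(G,N)$ is acyclic by (\ref{exact}).

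We next extend $G$ by $N$. The complex $G^c$ is the direct sum of $(\ZZ_2\,e\to\ZZ_2\,\al v)$, which contains the image of $\al$, and $G^d\otimes\ZZ_2$, into which $\beta$ is the evident inclusion. Define $\psi:D\otimes G\to N$ as follows. On $D\otimes G^d$, it is $y\mapsto y\otimes u_1$. On $D\otimes G^c$, it is zero on the first summand, and $y\otimes a\mapsto y\otimes a\tilde\phi(u_1)$ on the second. This commutes with $\al$ and $\beta$, and its image is annihilated by $D$. Hence $\tilde G_\kappa=G\oplus N$ is an $R$-module, with
$$a\cdot(g,n)=(0,\psi(a\otimes g)+an)\qquad(a\in D).$$
The projection $\tilde G_\kappa\to G$ is a trivial fibration, linear over the trivial fibration $R\to\ZZ$. For $m\in\ZZ$ and $y\in N^d_0$, the definitions give the identity
\begin{gather}\label{growth}
\tau\cdot\beta(mv,y)=mu_2+\phi(\al y)\quad\text{in }U_0=V.
\end{gather}

\begin{slma}\label{large}
Let $G'$ be $G$ or $\bigoplus_{j\in\ZZ}G[3j]$, and let $p:G'\to G$ be the projection. Let $\gamma:Y\to G'$ be a weak equivalence in $\DD$, and $t$ an endomorphism of $Y$ with $2t=0$. If $p\gamma$ has a lift $\ell:Y\to\tilde G_\kappa$ with $\ell t=\tau\ell$, then $Y^c_0$ has at least $\kappa$ elements.
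\end{slma}

\begin{proof}
Write $\ell=(p\gamma,f)$ with $f:Y\to N$. The group
$$\Omega=\{b\in Y^c_0:\partial b=0,\ 2b=0\}$$
is compact, so $f(\Omega)$ is a closed subgroup of $U_0=V$. We make two observations.
\begin{enumerate}
\item If $y\in Y_0^d$ is a cycle and $p\gamma(y)=mv$, then $mu_2+\phi(\al fy)\in f(\Omega)$. Indeed, by (\ref{growth}) this is the image of $t\beta y\in\Omega$.
\item If $(y',b')\in Y_1^h$, then $f(\partial b')=0$. Indeed, $fb'\in U$ by (\ref{halves}), and $U$ has zero differential.
\end{enumerate}

Since $\gamma$ is a weak equivalence, there is a map $\sigma:G\to Y$ such that $p\gamma\sigma$ is chain homotopic to the identity. For the cycle $y=\sigma(v)$, the integer $m$ is odd. Moreover $\al y=\partial\sigma(e)$ and $(\sigma w,\sigma e)\in Y^h_1$, so $\al fy=0$ by (2). Now (1) gives $u_2\in f(\Omega)$.

As $G'^h$ is acyclic, $H_*\Hom(G,G')\to H_*(G'^d)$ is bijective. Hence $H_*\Hom(G,Y)\to H_*(Y^d)$ is injective, and $\theta:H_*(Y^d)\to H_*(Y^h)$ is surjective by (\ref{exact}). Let $b\in\Omega$. Then $(0,b)$ is a cycle of $Y^h$, so there are a cycle $y\in Y^d_0$ and an element $(y',b')\in Y^h_1$ with $\al y=b+\partial b'$. By (2), $\al fy=fb$. By (1), and because $u_2\in f(\Omega)$, we get $\phi(fb)\in f(\Omega)$.

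Thus $f(\Omega)$ is closed, is stable under $\phi$, and contains $u_2$. For a limit ordinal $\lambda<\kappa$, the element $u_\lambda$ is the limit of the $u_\xi$ with $\xi<\lambda$. By transfinite induction, $f(\Omega)$ contains $u_\xi$ for all $2\leq\xi<\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{negative}(a)}
Let $P(0)=(\ZZ c,G)$, $P(1)=I$ and $P(3)=(\ZZ\mu,0)$, with $c,\mu$ in degree $0$ and with $\Sg_3$ acting on $\mu$ by the sign. All other components are zero, as are all compositions not involving the unit. This is a well-pointed operad with cofibrant components.

Suppose that the counit factors as a cofibration $\FF_*(P)\to Q$ followed by a weak equivalence $Q\to P$. Let $Y$ be the $\DD$-component of $Q(0)$, so that $Y\to G$ is a weak equivalence. The formal composite $t=\mu(c,c,-)$ defines a $0$-cycle in the $\Ch(\ZZ)$-component of $Q(1)$. Exchanging the two copies of $c$ shows that $t=-t$. So composition with $t$ is an endomorphism of $Y$ with $2t=0$.

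To a dg-ring $E$ and an $E$-module $X$ in $\DD$, we associate an operad $\JJ(E,X)$ in $\EE$ with components $\JJ(E,X)(n)=(\ZZ\oplus E^n,X)$. The group $\Sg_n$ permutes the copies of $E$, and the unit is $(1;1;0)$. The composite $(a;r_1,\dots,r_n;x)\circ_i(a';r_1',\dots,r_k';x')$ is given by the bilinear formula
$$(aa';\ a'r_1,\dots,a'r_{i-1},\ r_ir_1',\dots,r_ir_k',\ a'r_{i+1},\dots,a'r_n;\ a'x+r_ix').$$
The operad axioms follow directly from the ring and module axioms, the integers $a,a'$ being central of degree $0$. The map $\JJ(R,\tilde G_\kappa)\to\JJ(\ZZ,G)$ is a trivial fibration of operads.

There is an operad map $P\to\JJ(\ZZ,G)$ which is the identity in arity $0$ and sends $\mu$ to zero. As a map of pointed collections, it lifts to $\JJ(R,\tilde G_\kappa)$: use the inclusion $G\to\tilde G_\kappa$ in arity $0$, and send $\mu$ to $(0;\tau,\tau,\tau;0)$. This is equivariant because $\tau=-\tau$. We obtain a map $\FF_*(P)\to\JJ(R,\tilde G_\kappa)$ over $\JJ(\ZZ,G)$, which extends to $Q$ by the lifting property. The extension sends $t$ to $(0;\tau;0)$. In arity $0$, it therefore gives a map $\ell:Y\to\tilde G_\kappa$ over $G$ with $\ell t=\tau\ell$. By Lemma \ref{large}, $Y^c_0$ has at least $\kappa$ elements for every $\kappa$, which is absurd.\qed

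\subsection{Proof of Theorem \ref{negative}(b)}
A commutative monoid in $\EE$ is a graded-commutative dg-ring together with a module over it in $\DD$. Let
$$\tilde K=R[z^{\pm1}]\oplus R[z^{\pm1}]\,x,\qquad x^2=\tau z,$$
where $x$ and $z$ are cycles of degrees $3$ and $6$. This is graded-commutative because $2\tau=0$. As an $R$-module, $\tilde K=\bigoplus_jR[3j]$. The dg-ring $K=\tilde K\otimes_R\ZZ=\bigoplus_j\ZZ[3j]$ has zero differential. Put
$$A=(K,K\otimes G),\qquad\tilde A_\kappa=(\tilde K,\tilde K\otimes_R\tilde G_\kappa).$$
Then $A$ is cofibrant in $\EE$. The map of commutative monoids $\tilde A_\kappa\to A$ is a trivial fibration, being a degreewise finite sum of shifts of $(R,\tilde G_\kappa)\to(\ZZ,G)$.

We claim that no weak equivalence of commutative monoids $(K',Y)\to A$ lifts to $\tilde A_\kappa$ for all $\kappa$. Choose cycles $x',z'\in K'$ which map to $x$ and $z^{-1}$, and put $t=x'^2z'$. This is a $0$-cycle, and $2t=0$ since $x'$ has odd degree. The ring $R$ is concentrated in degrees $0,1,2$. So a lift to $\tilde A_\kappa$ sends $x'$ to $(1+a\tau)x$ and $z'$ to $(1+b\tau)z^{-1}$, for some integers $a,b$. Since $\tau^2=0$, it sends $t$ to $\tau$. Its $\DD$-component, followed by the projection $\bigoplus_j\tilde G_\kappa[3j]\to\tilde G_\kappa$, thus satisfies the hypotheses of Lemma \ref{large}. This is impossible once $\kappa$ exceeds the cardinality of $Y_0^c$. The claim follows, and $A$ has no cofibrant resolution.

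Finally, let $A[\Sg]$ be the prop with $A\otimes I[\Sg_n]$ in biarity $(n,n)$ and zero elsewhere. A cofibrant resolution $Q\to A[\Sg]$ would lift along every trivial fibration $\tilde A_\kappa[\Sg]\to A[\Sg]$. In biarity $(0,0)$, this would give a weak equivalence of commutative monoids $Q(0,0)\to A$ which lifts to every $\tilde A_\kappa$, contrary to the claim.\qed

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Intersections of reflective subcategories}, Proc. Amer. Math. Soc. 103 (1988).

\bibitem{BR} T. Barthel and E. Riehl, \emph{On the construction of functorial factorizations for model categories}, Algebr. Geom. Topol. 13 (2013).

\bibitem{BB} M. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017).

\bibitem{BM1} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

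\bibitem{BM2} C. Berger and I. Moerdijk, \emph{The Boardman-Vogt resolution of operads in monoidal model categories}, Topology 45 (2006), 807--849.

\bibitem{BM3} C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. 431 (2007).

\bibitem{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{BG} J. Bourke and R. Garner, \emph{Algebraic weak factorisation systems II: categories of weak maps}, J. Pure Appl. Algebra 220 (2016).

\bibitem{DV} M. Dehling and B. Vallette, \emph{Symmetric homotopy theory for operads}, arXiv:1503.02701.

\bibitem{F} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{Hir} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

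\bibitem{Hov} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{JT} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).

\bibitem{KW} R. M. Kaufmann and B. C. Ward, \emph{Feynman categories}, Ast\'erisque 387 (2017).

\bibitem{K} G. M. Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980).

\bibitem{LM} L. G. Lewis and M. A. Mandell, \emph{Modules in monoidal model categories}, J. Pure Appl. Algebra 210 (2007).

\bibitem{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{Mu} F. Muro, \emph{On the unit of a monoidal model category}, arXiv:1411.1349.

\bibitem{PS} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).

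\bibitem{Sp} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem{V} R. M. Vogt, \emph{Cofibrant operads and universal $E_\infty$ operads}, Topology Appl. 133 (2003).

\bibitem{WY} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).

\bibitem{YJ} D. Yau and M. W. Johnson, \emph{Boardman-Vogt resolutions of generalized props}, preprint.

\end{thebibliography}

\end{document}
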